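# Quantitative Language Automata by Counting to Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *quantitative language automaton* (QLA) assigns a value to a set of infinite words by aggregating the weights of each run, the runs of each word, and the words of the set. Henzinger, Kebis, Mazzocchi, and Saraç classified the complexity of evaluation, nonemptiness, and universality for QLAs whose three aggregators range over $\mathsf{Inf}$, $\mathsf{Sup}$, $\mathsf{LimInf}$, and $\mathsf{LimSup}$, and they placed comparison in PSPACE. We give a short, elementary proof of this entire classification. The upper bounds follow from one observation: to know whether a word has infinitely many runs of a given value, it suffices to count the paths over its finite factors up to two. This removes the need for alternating automata and alternation removal. All lower bounds follow from a single reduction.

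## 1. Introduction

A boolean specification accepts or rejects an execution, whereas a quantitative word automaton (QWA) gives it a numerical value [CDH10]. To measure whole systems, Henzinger, Kebis, Mazzocchi, and Saraç introduced quantitative language automata [HKMS]. A QLA has a run aggregator $f$, a word aggregator $g$, and a language aggregator $h$. When $g$ or $h$ is $\mathsf{LimInf}$ or $\mathsf{LimSup}$, it ignores every value that occurs only finitely often. An algorithm must therefore detect infinitely many runs of one value, infinitely many words of one value, or the first condition nested inside the second.

| $g$ | Evaluation | Nonemptiness | Universality |
|---|---|---|---|
| $\mathsf{Sup}$ | PTIME if $h=\mathsf{Sup}$, otherwise PSPACE-complete | PTIME | PSPACE-complete |
| $\mathsf{Inf}$ | PTIME if $h=\mathsf{Inf}$, otherwise PSPACE-complete | PSPACE-complete | PTIME |
| $\mathsf{LimInf}$, $\mathsf{LimSup}$ | PSPACE-complete | PSPACE-complete | PSPACE-complete |

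*Table 1. The classification of [HKMS], for all $f,h\in\{\mathsf{Inf},\mathsf{Sup},\mathsf{LimInf},\mathsf{LimSup}\}$.*

The article [HKMS] designates no single main theorem, but it names limit aggregators as its principal new material. We take the resulting classification as the main theorem and state it as Theorem 3.1. It contains their Table 1(c), their comparison theorem (Theorem 7.17), and the cases of their Tables 1(a) and 1(b) that use only these four aggregators.

We do not reprove their entries for expectation, limit average, or discounted sum, which build on earlier results about word automata and Markov chains. We do shorten the auxiliary results on extremal values that they prove for those entries.

**Contribution and Overview.** The statements are due to [HKMS]. Our contribution is the proof, which is simpler in two places.

First, the original upper bound (their Lemmas 7.3–7.5) encodes runs bijectively as accepting runs of a Büchi automaton. It then builds an alternating automaton that follows a spine with infinitely many accepting side branches, takes boolean combinations as alternating parity automata, and invokes alternation removal. We replace this chain by a fact about Cartesian products: truncating finite factors to two elements does not change whether their product is empty, finite, or infinite (Lemma 4.3).

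Second, the original lower bounds for limit aggregators use four reductions (their Lemmas 7.13 and 7.14 and Theorems 7.19 and 7.20). We use one, with a single kind of monitor, which also covers the cases without limit aggregators.

Sections 2 and 3 give the definitions and the theorem. Section 4 contains the counting argument, and Sections 5 and 6 derive the theorem. Section 7, which is independent of the main proof, treats extremal values. No result of [HKMS] is assumed.

**Related Work.** Classifying finite words by their paths and factorizing infinite words by Ramsey's theorem is Büchi's method [Büc62]. Its use in polynomial space goes back to Sistla, Vardi, and Wolper [SVW87]; see [TV26] for a recent account. Counting paths up to a threshold is familiar over finite words, for example from [SS10]. Our argument combines these two devices.

The quantifier "there exist infinitely many" is known to preserve $\omega$-regularity [KL08, KRB08]. A recent preprint studies its complexity through chains of spines and rank-based complementation [WW26]. These works treat a more general setting, and we do not use them. Ambiguity criteria [WS91, LP18] concern the number of runs over all inputs, whereas we need it for each word separately.

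Testing a Büchi language for infiniteness is known to be easy [Tao06], and we include a short proof. Checking a computation with one automaton per tape cell is Kozen's idea [Koz77], also used in [HKMS]. We use the folklore variant in which the input describes steps rather than configurations. The profile argument of Section 6 and the polynomial-time algorithms follow [HKMS].

## 2. Definitional Framework

Let $\Sigma$ be a finite alphabet. A *language* is a subset of $\Sigma^\omega$, and a *lasso* is a word $uv^\omega$. We write $w[i,j)$ for the factor of $w$ at positions $i,\dots,j-1$.

The *extent* $\|Y\|$ of a set $Y$ is $0$ if $Y$ is empty, $\mathrm{fin}$ if it is finite and nonempty, and $\infty$ if it is infinite. We order extents by $0<\mathrm{fin}<\infty$. Until Section 7, all aggregators belong to $\{\mathsf{Inf},\mathsf{Sup},\mathsf{LimInf},\mathsf{LimSup}\}$.

### 2.1. Quantitative Word Automata

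A *transition system* $\mathcal T$ has a finite state set $Q$, an initial state $q_I$, and finitely many transitions in $Q\times\Sigma\times\mathbb Q\times Q$. It is complete: every state has an outgoing transition on every letter. We write $X$ for its set of weights. In [HKMS], no two transitions may differ only in weight. Our upper bounds do not need this restriction, and our reduction respects it.

A *run* on $w$ is an infinite path from $q_I$ labeled by $w$. Its *value* under a run aggregator $f$ is the infimum, supremum, limit inferior, or limit superior of its weights, according to $f$.

The other two layers aggregate a function $\varphi\colon Y\to X$. We set
$$
\mathsf{Sup}(\varphi)=\max\{x:\|\varphi^{-1}(x)\|\neq0\},\qquad
\mathsf{LimSup}(\varphi)=\max\{x:\|\varphi^{-1}(x)\|=\infty\},
$$
and define $\mathsf{Inf}$ and $\mathsf{LimInf}$ with $\min$ in place of $\max$. If the set is empty, a *default* is returned.

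A QWA is a triple $\mathcal A=(g,f,\mathcal T)$. The value $\mathcal A(w)$ is $g$ applied to the function that maps each run on $w$ to its value. We write $\top_{\mathcal A}=\sup_w\mathcal A(w)$ and $\bot_{\mathcal A}=\inf_w\mathcal A(w)$.

By completeness, $g\in\{\mathsf{Inf},\mathsf{Sup}\}$ needs no default. The default is $\bot_{(\mathsf{Sup},f,\mathcal T)}$ for $g=\mathsf{LimSup}$, and $\top_{(\mathsf{Inf},f,\mathcal T)}$ for $g=\mathsf{LimInf}$.

### 2.2. Quantitative Language Automata

A QLA is a pair $\mathbb A=(h,\mathcal A)$. Its value $\mathbb A(S)$ on a language $S$ is $h$ applied to the restriction of $\mathcal A$ to $S$. The default is $\bot_{\mathcal A}$ for $h\in\{\mathsf{Sup},\mathsf{LimSup}\}$, and $\top_{\mathcal A}$ otherwise. The limit defaults of [HKMS] are phrased as extrema over nonempty languages; singleton languages show that they equal ours.

All run, word, and language values lie in $X$. We write $\top_{\mathbb A}$ and $\bot_{\mathbb A}$ for the largest and smallest values of $\mathbb A$ on nonempty languages.

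**Duals.** The *dual* automaton negates every weight and exchanges $\mathsf{Inf}$ with $\mathsf{Sup}$ and $\mathsf{LimInf}$ with $\mathsf{LimSup}$ in every layer. This negates all values, including the defaults.

**Standard Facts.** Büchi automata are closed under binary union and intersection in polynomial time. Every nonempty $\omega$-regular language contains a lasso, and every single lasso forms an $\omega$-regular language. Beyond this, we use two theorems.

- *Ramsey* [Ram30]. If the two-element subsets of $\mathbb N$ are colored with finitely many colors, then some infinite set has all its pairs of one color.
- *Savitch* [Sav70]. Reachability is decidable in polynomial space for graphs whose vertices are strings of polynomial length and whose edge relation is decidable in polynomial space.

## 3. Problems on Language Automata

Let $\rhd\in\{>,\ge\}$. In the following problems, all automata and the threshold $k\in\mathbb Q$ are part of the input.

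- **Evaluation.** Compute $\mathbb A(S)$ for a nonempty language $S$ given by a Büchi automaton. Hardness refers to deciding $\mathbb A(S)\ge k$.
- **Nonemptiness.** Decide whether $\mathbb A(S)\rhd k$ for some nonempty $S$, that is, whether $\top_{\mathbb A}\rhd k$.
- **Universality.** Decide whether $\mathbb A(S)\rhd k$ for all nonempty $S$, that is, whether $\bot_{\mathbb A}\rhd k$.
- **Comparison.** Decide whether $\mathbb A(S)\rhd\mathbb B(S)$ for all $S$. The two QLAs may have different aggregators.

The *finite-state restriction* of the last three problems quantifies only over $\omega$-regular $S$.

**Theorem 3.1** ([HKMS]). *Consider QLAs $\mathbb A=(h,(g,f,\mathcal T))$ for any choice of $f,g,h\in\{\mathsf{Inf},\mathsf{Sup},\mathsf{LimInf},\mathsf{LimSup}\}$, and let $\rhd\in\{>,\ge\}$.*

1. *Evaluation is in PTIME if $g=h\in\{\mathsf{Inf},\mathsf{Sup}\}$, and PSPACE-complete otherwise.*
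2. *Nonemptiness is in PTIME if $g=\mathsf{Sup}$, and PSPACE-complete otherwise. Universality is in PTIME if $g=\mathsf{Inf}$, and PSPACE-complete otherwise.*
3. *Comparison is in PSPACE.*
4. *The finite-state restriction does not change the answer to nonemptiness, universality, or comparison.*

## 4. Infiniteness Tests and Exact-Value Languages

Word and language aggregators depend only on extents and defaults. This section computes both.

### 4.1. Testing Infiniteness

One test will serve for sets of runs and for sets of words. It looks for two accepted words that separate arbitrarily late.

**Lemma 4.1.** *Consider a Büchi automaton $\mathcal C$, possibly with several initial states. Then $\|L(\mathcal C)\|$ is computable in polynomial time. It is computable in polynomial space if $\mathcal C$ is given implicitly, with states of polynomial length and polynomial-space tests for initial states, accepting states, and transitions.*

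*Proof.* Call a state *live* if it can reach an accepting state that lies on a cycle. The language is nonempty iff some initial state is live.

Consider the graph on pairs of states in which both components take a transition on the same letter. Call $(p,q)$ a *fork* if $p$ and $q$ have transitions on two different letters into live states. This graph has a path of length $n$ from a pair of initial states to a fork iff two distinct accepted words have a longest common prefix of length $n$.

If $L(\mathcal C)$ is finite, only finitely many such $n$ exist. If it is infinite, they are unbounded, since there are finitely many prefixes of each length. Hence $L(\mathcal C)$ is infinite iff some pair of initial states can reach a fork through a vertex that lies on a cycle.

Both conditions are checked by enumerating a constant number of states and letters and testing reachability. In the implicit case we use Savitch's theorem. ∎

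To apply the test to paths of a given value, we use a routine product, similar to the threshold automata of [CDH10].

**Lemma 4.2.** *Consider a finite directed multigraph with a start vertex, whose edges carry letters and weights in $X$. Given $f$ and $x\in X$, one can construct in polynomial time a Büchi automaton for the labels of the infinite paths of value $x$ from the start vertex.*

*Proof.* Let $Y=\{y\in X:y\le x\}$. The weight sequences of value $x$ form the language $Y^*xY^\omega$ if $f=\mathsf{Sup}$, and $X^*(Y^*x)^\omega$ if $f=\mathsf{LimSup}$. For $\mathsf{Inf}$ and $\mathsf{LimInf}$, reverse the inequality in $Y$. Each of these languages has a Büchi automaton with at most three states. Take its product with the graph, feeding it the weights of the edges and reading their letters. ∎

### 4.2. Counting Paths up to Two

Fix $f$ and $\mathcal T$. The *summary* of a nonempty finite path from $p$ to $q$ is $(p,x,q)$, where $x$ is its largest weight if $f\in\{\mathsf{Sup},\mathsf{LimSup}\}$, and its smallest weight otherwise.

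A *type* is a function $Q\times X\times Q\to\{0,1,2\}$. The type of $u\in\Sigma^+$ is
$$
\tau(u)(p,x,q)=\min\bigl(2,\ \text{the number of paths on }u\text{ with summary }(p,x,q)\bigr).
$$
We write $[t]$ for the set, possibly empty, of words of type $t$.

Types have polynomial size. They are multiplied in polynomial time by
$$
(s\cdot t)(p,z,r)=\min\Bigl(2,\ \sum s(p,x,q)\,t(q,y,r)\Bigr),
$$
where the sum ranges over all $q,x,y$ with $\max(x,y)=z$, or with $\min(x,y)=z$ when summaries record smallest weights. Exact path counts obey this formula without the truncation. Truncating the arguments of a sum or product of natural numbers does not affect the truncated result. Therefore $\tau(uv)=\tau(u)\cdot\tau(v)$.

For types $s,e$, let $G(s,e)$ be the multigraph on $Q$ and a fresh start vertex $*$ that has, for all $p,q\in Q$ and $x\in X$,

- $s(q_I,x,q)$ edges of weight $x$ from $*$ to $q$, and
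- $e(p,x,q)$ edges of weight $x$ from $p$ to $q$.

The next lemma is the core of the proof. It shows that this small graph retains everything that a word aggregator can observe.

**Lemma 4.3.** *Consider a word $w\in[s][e]^\omega$ and a weight $x$. The set of runs on $w$ of value $x$ has the same extent as the set of infinite paths of value $x$ from $*$ in $G(s,e)$.*

*Proof.* Fix a factorization $w=u_0u_1\cdots$ with $\tau(u_0)=s$ and $\tau(u_i)=e$ for $i\ge1$. A *skeleton* is a sequence
$$
\kappa=(q_0,x_0,q_1)(q_1,x_1,q_2)\cdots\qquad\text{with }q_0=q_I.
$$
Each run on $w$ has a skeleton, formed by the summaries of its pieces on $u_0,u_1,\dots$. Each infinite path from $*$ also has one, formed by the endpoints and weights of its edges, with $*$ read as $q_I$. In both cases the value is $f(x_0x_1\cdots)$. Indeed, replacing finite blocks by their maxima preserves $\sup$ and $\limsup$, and dually for minima.

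Fix $\kappa$, and let $n_i$ be the number of paths on $u_i$ with summary $(q_i,x_i,q_{i+1})$. The runs with skeleton $\kappa$ form a Cartesian product of sets of cardinalities $n_0,n_1,\dots$. The paths of $G(s,e)$ with skeleton $\kappa$ form a product of sets of cardinalities $\min(2,n_0),\min(2,n_1),\dots$.

A product of finite sets is empty iff some factor is empty. It is infinite iff no factor is empty and infinitely many factors have at least two elements. So the two products have the same extent.

The two sets in the statement are the disjoint unions of these products over all skeletons of value $x$. A disjoint union is empty iff all its parts are empty. It is infinite iff some part is infinite or infinitely many parts are nonempty. So the two unions have the same extent. ∎

### 4.3. Exact-Value Languages

Büchi's construction now applies directly to word values. We carry it out for two automata at once, since both evaluation and comparison need this.

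**Proposition 4.4.** *Consider QWAs $\mathcal A$ and $\mathcal B$ over $\Sigma$. For all weights $x$ of $\mathcal A$ and $y$ of $\mathcal B$, the language*
$$
K_{x,y}=\{w:\mathcal A(w)=x\text{ and }\mathcal B(w)=y\}
$$
*is $\omega$-regular, and its extent is computable in polynomial space. In particular, the top and bottom values of a QWA are computable in polynomial space.*

*Proof.* Assume first that the defaults of $\mathcal A$ and $\mathcal B$ are known. In this proof, a type is a pair of types, one for each automaton, and multiplication is componentwise.

By Lemma 4.3, the pair $(\mathcal A(w),\mathcal B(w))$ is constant on each set $[s][e]^\omega$. We compute this pair $\operatorname{val}(s,e)$ in polynomial time as follows. For each of the two automata, label every edge of its graph $G(s,e)$ by its own name, so that paths coincide with their labels. Lemmas 4.2 and 4.1 give the extent of the paths of each value, and we apply the word aggregator. If $[s][e]^\omega$ is empty, the outcome is irrelevant.

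Every word $w$ belongs to some $[s][e]^\omega$. To see this, color each pair $i<j$ by $\tau(w[i,j))$, and cut $w$ at the positive elements of an infinite monochromatic set. Consequently,
$$
K_{x,y}=\bigcup_{\operatorname{val}(s,e)=(x,y)}[s][e]^\omega .
$$

A Büchi automaton recognizes this union by guessing the cuts. Its state $(c,e,t)$ holds the type $c$ required of the current factor, the type $e$ required of later factors, and the type $t$ of the part read since the last cut. At a cut, $t$ is a fresh symbol $\epsilon$ with $\epsilon\cdot t'=t'$ for all types $t'$.

- The initial states are the $(s,e,\epsilon)$ with $\operatorname{val}(s,e)=(x,y)$.
- On a letter $a$, the state $(c,e,t)$ may move to $(c,e,t\cdot\tau(a))$. If $t\cdot\tau(a)=c$, it may also move to $(e,e,\epsilon)$.
- The accepting states are those with $t=\epsilon$.

States have polynomial length, and all three conditions are decidable in polynomial time. Lemma 4.1 therefore gives $\|K_{x,y}\|$ in polynomial space. For $\mathcal B=\mathcal A$, the largest and smallest $x$ with $K_{x,x}\ne\emptyset$ are $\top_{\mathcal A}$ and $\bot_{\mathcal A}$.

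It remains to find the defaults. Each is a top or bottom value of a QWA with word aggregator $\mathsf{Inf}$ or $\mathsf{Sup}$. Such a QWA needs no default, so the procedure above computes this value. ∎

## 5. Solving Evaluation

This section proves Theorem 3.1(1).

**Upper Bounds.** We treat the input language as a second word automaton. Throughout, $E_x$ denotes the set of words on which $\mathcal T$ has a run of value $x$. Lemma 4.2 provides a Büchi automaton for $E_x$ in polynomial time.

**Proposition 5.1.** *Evaluation is in PSPACE, and in PTIME if $g=h\in\{\mathsf{Inf},\mathsf{Sup}\}$.*

*Proof.* We may assume that the Büchi automaton for $S$ is complete and has one initial state. Give weight $1$ to its transitions into accepting states, and weight $0$ to the others. With word aggregator $\mathsf{Sup}$ and run aggregator $\mathsf{LimSup}$, it becomes a QWA $\mathcal B$ computing the indicator function of $S$. Then $K_{x,1}=\{w\in S:\mathcal A(w)=x\}$. Proposition 4.4 gives the extents of these sets and the default of $h$, which together determine $\mathbb A(S)$.

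If $g=h=\mathsf{Sup}$, then $\mathbb A(S)$ is the largest $x$ with $S\cap E_x\ne\emptyset$, which is computable in polynomial time. The case $g=h=\mathsf{Inf}$ is dual. ∎

**Lower Bounds.** We build an automaton with finitely many runs per word whose bottom value is hard to compute and is attained by infinitely many words. These properties yield every lower bound in the theorem.

Fix a deterministic one-tape Turing machine $M$ that decides a PSPACE-complete language. On every input $z$, it halts after at least one step and stays within cells $1,\dots,m$, where $m$ is a polynomial in $|z|$. Let $\Sigma$ be its tape alphabet, so that $|\Sigma|\ge2$. Put $b=1$ if $M$ accepts $z$, and $b=0$ otherwise.

**Lemma 5.2.** *Given $z$ and $f$, one can construct in polynomial time a transition system $\mathcal T$ with weights in $\{0,1\}$ such that:*

1. *every word has at most $m$ runs, and*
2. *for some $u\in\Sigma^+$, the QWA $(\mathsf{Sup},f,\mathcal T)$ has value $b$ on $u\Sigma^\omega$ and value $1$ elsewhere.*

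*Proof.* For each cell $j$ we build a deterministic monitor. It stores a head position $i$, a control state of $M$, and the content $c$ of cell $j$, all initialized as in the start configuration on $z$. The monitors share two absorbing states $r_0$ and $r_1$.

A monitor takes each input letter $a$ as the symbol under the head. If $i=j$ and $a\ne c$, it enters $r_1$. Otherwise it performs the step of $M$ on $a$, updating $c$ only if $i=j$. If this step accepts or leaves the cells $1,\dots,m$, it enters $r_1$; otherwise, if the step rejects, it enters $r_0$.

The system $\mathcal T$ consists of the $m$ monitors and a fresh initial state that copies the outgoing transitions of all their start states. It has $O(m^2)$ states and satisfies (1).

For $d\in\{0,1\}$, the transitions into $r_d$, including its loops, have weight $d$. All other transitions have weight $0$ if $f=\mathsf{Sup}$, and weight $1$ otherwise. Thus a run that reaches $r_d$ has value $d$.

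Let $u$ list the symbols scanned in the successive steps of $M$ on $z$. While the input follows $u$, all monitors track the true computation. Hence, on a word of $u\Sigma^\omega$, they all reach $r_b$. On any other word, consider the first letter that departs from $u$. The monitor of the cell scanned at that step sees $a\neq c$ and enters $r_1$. This proves (2). ∎

**Corollary 5.3.** *Consider $\mathbb A=(h,(g,f,\mathcal T))$ with $\mathcal T$ from Lemma 5.2.*

1. *If $g=\mathsf{LimSup}$, then $\mathbb A(S)=b$ for every $S$.*
2. *If $g=\mathsf{Sup}$, then $\bot_{\mathbb A}=b$. Moreover, $\mathbb A(\Sigma^\omega)=b$ for $h\in\{\mathsf{Inf},\mathsf{LimInf}\}$, and $\mathbb A(\{a^\omega\})=b$ for $h=\mathsf{LimSup}$ and any letter $a$.*

*Proof.* The bottom value of $(\mathsf{Sup},f,\mathcal T)$ is $b$. For (1), every word has finitely many runs and so receives the default $b$. The default of $h$ is then $b$ as well.

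For (2), no word value or default is below $b$, and all words of the infinite language $u\Sigma^\omega$ have value $b$. This gives $\bot_{\mathbb A}=\mathbb A(u\Sigma^\omega)=b$ and the claim about $\Sigma^\omega$. On a singleton, $h=\mathsf{LimSup}$ returns its default $b$. ∎

For every pair $(g,h)\neq(\mathsf{Sup},\mathsf{Sup})$ with $g\in\{\mathsf{Sup},\mathsf{LimSup}\}$, the corollary names a fixed $\omega$-regular language of value $b$. Evaluation with threshold $1/2$ is therefore PSPACE-hard. For the remaining hard pairs, the dual automaton has value $-b$, which is at least $-1/2$ iff $M$ rejects $z$. Since PSPACE is closed under complement, Theorem 3.1(1) follows.

## 6. Deciding Comparison, Nonemptiness, and Universality

This section proves Theorem 3.1(2)–(4). Following [HKMS], we describe a language by how much of each $K_{x,y}$ it contains.

**Proposition 6.1.** *Comparison, nonemptiness, and universality are in PSPACE, and each has the same answer as its finite-state restriction.*

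*Proof.* Let $\mathcal A$ and $\mathcal B$ be the QWAs underlying $\mathbb A$ and $\mathbb B$. For nonemptiness and universality, take $\mathbb B=\mathbb A$. The *profile* of $S$ is the table $\pi_S(x,y)=\|S\cap K_{x,y}\|$. We have
$$
\|\{w\in S:\mathcal A(w)=x\}\|=\max_y\pi_S(x,y),
$$
and symmetrically for $\mathcal B$. So the profile and the defaults determine $\mathbb A(S)$ and $\mathbb B(S)$ in polynomial time. Also, $S$ is empty iff its profile is zero everywhere.

Every profile satisfies $\pi_S\le\pi_{\Sigma^\omega}$ entrywise. Conversely, let $\pi\le\pi_{\Sigma^\omega}$ be a table of extents. From each $K_{x,y}$ take nothing, one lasso, or everything, according as $\pi(x,y)$ is $0$, $\mathrm{fin}$, or $\infty$. The sets $K_{x,y}$ are disjoint and $\omega$-regular, so this gives an $\omega$-regular language with profile $\pi$.

Hence arbitrary languages and $\omega$-regular languages have the same profiles. To decide each problem, compute $\pi_{\Sigma^\omega}$ and the defaults by Proposition 4.4, and check the tables $\pi\le\pi_{\Sigma^\omega}$ one at a time. ∎

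For $g=\mathsf{Sup}$, the languages $E_x$ already determine the top value.

**Proposition 6.2.** *Nonemptiness is in PTIME if $g=\mathsf{Sup}$, and universality is in PTIME if $g=\mathsf{Inf}$.*

*Proof.* By duality, it suffices to compute $\top_{\mathbb A}$ when $g=\mathsf{Sup}$. The value $\top_{\mathcal A}$ is the largest $x$ with $E_x\neq\emptyset$, and no language has a larger value.

If $h\neq\mathsf{LimSup}$, a singleton $\{w\}$ with $\mathcal A(w)=\top_{\mathcal A}$ has value $\top_{\mathcal A}$; for $h=\mathsf{LimInf}$ this is the default. If $|\Sigma|=1$, then $\mathcal A$ is constant. In both cases $\top_{\mathbb A}=\top_{\mathcal A}$.

Now let $h=\mathsf{LimSup}$ and $|\Sigma|\ge2$. The default is the least word value, so $\mathbb A$ is monotone under inclusion and $\top_{\mathbb A}=\mathbb A(\Sigma^\omega)$. The sets $E_x$ cover $\Sigma^\omega$, so there is a largest $x$ for which $E_x$ is infinite. Only finitely many words have a run of value above $x$. Thus infinitely many words have value $x$ and finitely many have a larger value, which gives $\top_{\mathbb A}=x$.

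Lemma 4.1 computes all $\|E_x\|$ in polynomial time. ∎

The lower bounds need no further construction.

**Proposition 6.3.** *Nonemptiness is PSPACE-hard if $g\ne\mathsf{Sup}$, and universality is PSPACE-hard if $g\ne\mathsf{Inf}$.*

*Proof.* Corollary 5.3 gives $\bot_{\mathbb A}=b$ for $g\in\{\mathsf{Sup},\mathsf{LimSup}\}$, and $\top_{\mathbb A}=b$ for $g=\mathsf{LimSup}$. The duals have top value $-b$ for $g\in\{\mathsf{Inf},\mathsf{LimInf}\}$, and bottom value $-b$ for $g=\mathsf{LimInf}$. For either choice of $\rhd$, we have $b\rhd 1/2$ iff $M$ accepts $z$, and $-b\rhd-1/2$ iff $M$ rejects $z$. ∎

This completes the proof of Theorem 3.1.

## 7. Extremal Values with Other Run Aggregators

Outside the fragment above, [HKMS] proves several facts about extremal values. They too have short proofs. Here the word aggregators $\mathsf{Sup}$ and $\mathsf{Inf}$ take the supremum and infimum of the run values.

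**Limit-Average QWAs.** The run aggregator $\mathsf{LimSupAvg}$ takes the limit superior of the average weights of prefixes. Lemma 6.4 of [HKMS] states that lassos approximate the bottom value. Their proof applies Ramsey's theorem to cycles of an auxiliary graph and averages over rotations of a cycle. It is enough to color by pairs of states.

**Proposition 7.1.** *Consider $\mathcal A=(\mathsf{Sup},\mathsf{LimSupAvg},\mathcal T)$. For every $\theta>\bot_{\mathcal A}$, some lasso has value at most $\theta$.*

*Proof.* Choose $w$ with $\mathcal A(w)<\theta$. Call a finite path *heavy* if its average weight is at least $\theta$. Color each pair $i<j$ by three sets: the states reachable on $w[0,i)$, the pairs of states joined by a path on $w[i,j)$, and the pairs joined by a heavy path on $w[i,j)$.

Ramsey's theorem gives $n_0<n_1<\cdots$ with a constant color $(P,R,H)$. Concatenating factors shows that $R\circ R=R$ and that the image of $P$ under $R$ is $P$. Put $u=w[0,n_0)$ and $v=w[n_0,n_1)$.

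Suppose that some run on $uv^\omega$ has value above $\theta$. It is then heavy on infinitely many copies of $v$, so it is heavy with the same endpoints $(p,q)$ on two nonadjacent copies. Hence $p\in P$, $(p,q)\in H$, and $(q,p)\in R$.

We build a run on $w$ in rounds, first reaching $p$ at position $n_0$. From $p$ at position $n_i$, choose $j>i$, follow a heavy path to $q$ at position $n_j$, and return to $p$ at position $n_{j+1}$. If $W$ is the total weight before position $n_i$, the average at position $n_j$ is at least
$$
\frac{W+\theta(n_j-n_i)}{n_j},
$$
which tends to $\theta$ as $j\to\infty$. In round $\ell$, choose $j$ so that it exceeds $\theta-1/\ell$. The resulting run has value at least $\theta$, contradicting $\mathcal A(w)<\theta$. Therefore $\mathcal A(uv^\omega)\le\theta$. ∎

**Discounted-Sum QWAs.** The run aggregator $\mathsf{DSum}_\lambda$ maps $x_0x_1\cdots$ to $\sum_i\lambda^ix_i$, where $0<\lambda<1$. When transitions carry probabilities, the word aggregator $\mathbb E$ takes the expected run value. The facts about word values in Propositions 5.5, 5.6, and 6.7–6.9 of [HKMS] follow from the well-known continuity of discounting (see, e.g., [BHMS25]).

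**Proposition 7.2.** *Consider $\mathcal A=(g,\mathsf{DSum}_\lambda,\mathcal T)$ with $g\in\{\mathsf{Inf},\mathsf{Sup},\mathbb E\}$.*

1. *The supremum and infimum of $\mathcal A$ on a nonempty language equal its maximum and minimum on the topological (safety) closure of that language.*
2. *If a finite Markov chain generates the measure $\mu$, then some lasso has value at least $\int\mathcal A\,d\mu$.*

*Proof.* Let $W$ bound the absolute values of the weights. By completeness, $\mathcal A(w)$ is within $W\lambda^n/(1-\lambda)$ of $g$ applied to the discounted sums of the paths from $q_I$ on $w[0,n)$. So $\mathcal A$ is continuous on the compact space $\Sigma^\omega$, which gives (1).

For (2), if $\int\mathcal A\,d\mu<\top_{\mathcal A}$, the words of value above the integral form a nonempty open set, which contains a lasso. Otherwise, the open set $\{w:\mathcal A(w)<\top_{\mathcal A}\}$ has measure zero. It then contains no word all of whose prefixes have positive probability. A reachable cycle of the chain gives a lasso with this property, and its value must be $\top_{\mathcal A}$. ∎

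## 8. Conclusion

Limit aggregators observe only whether a set is empty, finite, or infinite. Büchi's classification of finite words retains this information once it counts paths up to two. Together with one infiniteness test and one reduction, this proves the classification of [HKMS] for all 64 combinations of the four aggregators.

We have not optimized the automaton of Proposition 4.4, which has $2^{O(|Q|^2|X|)}$ states for a single QWA. A natural next step is to ask whether subsumption between types makes the construction practical.
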